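\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{MainResult}{Main Result}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\eps}{\varepsilon}

\title{Tight rates of core convergence with multidimensional prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study core convergence in exchange economies with $n$ agents, $m$ goods and bounded bundles, a class that includes one-sided matching markets with endowments.
The rejective core is known to coincide with the set of equilibria with multidimensional prices in the limit of infinite replication \cite{Florig2001,BLXZ2026}.
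We show that in \emph{every} finite economy, with no assumption on preferences, each rejective core allocation is within $O(\log m/\log n)$ of satisfying the conditions of such an equilibrium.
This rate is tight whenever $m\ge\log^2 n$.
The core therefore converges uniformly if and only if $m=n^{o(1)}$, even though Anderson's competitive gap vanishes as soon as $m=o(n)$.
If budgets must be respected exactly and the error is measured in utility, the tight rate is $\Theta(n^{-1/(m-1)})$, even in matching markets.
Finally, we answer a question of \cite{BLXZ2026} on convex preferences: their equivalence theorem extends, but their existence theorem does not.
\end{abstract}

\section{Introduction}

The standard justification for competitive equilibrium is the conjecture of \cite{Edgeworth1881} that, in a large market, only competitive outcomes survive bargaining.
\cite{DebreuS1963} prove the conjecture for replica economies and \cite{Aumann1964} proves it for a continuum of agents.
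For a given finite economy, the basic result is due to \cite{Anderson1978}.
With $n$ agents, $m$ goods and bounded endowments, each core allocation has a normalized price vector at which the average agent can save only $O(m/n)$ by buying a bundle she prefers.

This \emph{competitive gap} is measured in money, so it says nothing about an agent whose entire income is smaller than the error.
When one scarce good carries nearly all of the price, that may be almost every agent.
Results that turn a small gap into a statement about demand \cite{Bewley1973,Anderson1981} fix the number of goods and make assumptions that keep prices away from zero (see \cite{Anderson1992} for a survey).

Such assumptions fail in the matching markets of \cite{HyllandZ1979}, where agents can be satiated and one good can be infinitely more valuable than another.
\cite{BLXZ2026} price these markets in several lexicographically ordered currencies.
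They show that the resulting \emph{lexicographic dividend equilibria} (LDEs) exist and, under a cheapest bundle condition, are exactly the allocations that stay in the \emph{rejective core} \cite{Konovalov2005} under every replication.
Hierarchical prices were studied earlier by \cite{DanilovS1990,Florig2001,KonovalovM2006}, and the last two works also prove core equivalence theorems.
\cite{Konovalov2005,MurakamiU2017} do so for a single currency with dividends.
All of these are statements about a limit.
They do not say whether the core of a given market is nearly competitive, or how large the market must be.

Our first main result answers both questions.
Call an allocation an \emph{$\eps$-LDE} if there are lexicographic prices at which no agent can afford a bundle she prefers, once an average of $\eps$ units of goods per agent is left out of the computation of incomes.
The error is a physical quantity, so it does not depend on how prices are normalized, and a $0$-LDE is an LDE.

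\begin{MainResult}[Informal, see Theorems~\ref{thm:upper},~\ref{thm:lower} and~\ref{thm:classical}]\label{main:log}
In every economy with $n$ agents and $m$ goods, every rejective core allocation is an $O(\log m/\log n)$-LDE.
This is tight for $\log^2 n\le m\le n$.
In particular, the rejective core converges uniformly if and only if $m=n^{o(1)}$.
\end{MainResult}

The upper bound needs no replication, equal treatment, convexity, continuity, monotonicity or positive endowments.
The lower bound uses concave utilities, and it persists for the ordinary core under the textbook assumptions.
For example, with $n^{0.01}$ goods, smooth, strictly increasing and strictly concave utilities, and strictly positive endowments, there is a core allocation on which a constant fraction of the agents can improve by a constant at \emph{every} price vector.
The competitive gap of this allocation is $O(n^{-0.99})$.

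Earlier rates concern different questions.
\cite{Debreu1975} obtains the rate $1/n$ for replicas of a fixed regular economy, with a constant that depends on the economy.
\cite{Shapley1975} shows that without regularity, the distance to the set of exact equilibria can decay arbitrarily slowly.
\cite{BarmanE2020} give polynomial bounds for replica economies with strongly concave utilities, and their main theorem again measures the error at normalized prices.

Our proof repeats the separation argument of \cite{Anderson1978} inside an ascending auction, using the rounding method of \cite{BeckF1981}.
We then divide the goods among currencies with memoryless random thresholds, an idea borrowed from low-diameter graph decompositions \cite{LinialS1993,Bartal1996}.

\subsection{Exact Budgets}

One may instead insist on counting every endowment in full and measure the error in utility.
The \emph{regret} of an agent is the utility she would gain by choosing optimally from her budget set.

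\begin{MainResult}[Informal, see Theorem~\ref{thm:exact}]\label{main:exact}
For Lipschitz utilities, the worst-case average regret of a rejective core allocation, at the best prices, is $\Theta(n^{-1/(m-1)})$ with absolute constants.
The upper bound uses one currency.
The lower bound holds for any number of currencies, in matching markets with utilities in $\{0,1\}$.
\end{MainResult}

Thus the number of agents needed to guarantee error $\eps$ is $O(m/\eps)$ for the competitive gap, $m^{O(1/\eps)}$ for an $\eps$-LDE, and $\Theta(1/\eps)^{m-1}$ with exact budgets.

\subsection{Convex Preferences}

\cite{BLXZ2026} use linearity both for existence and for core equivalence, and they ask how far these results extend.
The two results behave differently.

\begin{MainResult}[Informal, see Theorems~\ref{thm:equivalence} and~\ref{thm:nonexistence}]
The equivalence theorem of \cite{BLXZ2026} holds for all continuous convex preferences.
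Their existence theorem fails in an economy with three agents, three goods and concave utilities, in which no LDE is Pareto optimal.
\end{MainResult}

The positive half is close to the equivalence theorems of \cite{Florig2001,KonovalovM2006}.
We include a short proof of the version, with the strong cheapest bundle property, that the question concerns.

\section{Preliminaries}

An economy has $n$ agents and $m\ge2$ goods.
Identical copies of a good count as one good.
We write $|y|\coloneqq\sum_j|y_j|$ for the \emph{mass} of $y\in\RR^m$, $\one_j$ for one unit of good $j$, and $\Delta^m_-\coloneqq\{y\in\RR^m_+:|y|\le1\}$.
Agent $i$ has a consumption set $X_i\subseteq\Delta^m_-$, an endowment $\omega_i\in\Delta^m_-$, and an arbitrary utility function $u_i:X_i\to\RR$, which defines $\succ_i$ and $\succeq_i$.\footnote{Any uniform bound on bundles and endowments can be brought to $1$ by a change of units.}
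An allocation consists of bundles $x_i\in X_i$ with $\sum_ix_i=\sum_i\omega_i$.
An economy is
\begin{itemize}
\item \emph{Lipschitz} if $X_i=\Delta^m_-$ and $|u_i(y)-u_i(y')|\le|y-y'|$ for all $i,y,y'$.
\item A \emph{matching market} if $X_i=\Delta^m_-$ and each $u_i$ is linear with coefficients in $[0,1]$.\footnote{To give every agent exactly one unit, as in \cite{BLXZ2026}, add a worthless null good.}
\item \emph{Convex} if each $X_i$ is convex and downward closed in $\RR^m_+$, and each $u_i$ is continuous and quasi-concave.
\end{itemize}
The next two definitions follow \cite{BLXZ2026}.

\begin{definition}[Rejective core]
A coalition $C=C_1\sqcup C_2$ \emph{rejects} an allocation $x$ if there are $y_i\in X_i$ with
\[
\sum_{i\in C}y_i\le\sum_{i\in C_1}\omega_i+\sum_{i\in C_2}x_i
\]
such that $y_i\succ_ix_i$ on $C_1$, $y_i\succeq_ix_i$ on $C_2$, and at least one preference is strict.
The \emph{rejective core} is the set of allocations that no coalition rejects.
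\end{definition}

Rejective core allocations are Pareto optimal.
Considering singleton coalitions also shows that no agent strictly prefers the empty bundle to her own.

A \emph{price matrix} $P$ has rows $p^{(1)},\dots,p^{(d)}\in\RR^m$, called currencies, and the first non-zero entry of each column is positive.
Its prices are \emph{simple} if no column has two non-zero entries.
The income of agent $i$ in currency $k$, including her dividend, is $b^{(k)}_i\coloneqq\max\{p^{(k)}\cdot\omega_i,\,p^{(k)}\cdot x_i\}$.
Let $k_i$ be the first currency in which this income is positive, or $d$ if there is none.
Her budget set is
\[
C_i(P,\omega_i,x_i)\coloneqq\{y\in X_i:p^{(k)}\cdot y\le b^{(k)}_i\ \ \forall\,k\le k_i\}.
\]

\begin{definition}[Lexicographic dividend equilibrium]
An allocation $x$ and a price matrix $P$ form an \emph{LDE} if no agent $i$ has $y\in C_i(P,\omega_i,x_i)$ with $y\succ_ix_i$.
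The LDE has the \emph{strong cheapest bundle property} if $y\succeq_ix_i$ implies $Py\ge_\lex Px_i$.
\end{definition}

We use two measures of how far an allocation is from being an LDE.

\begin{definition}[$\eps$-LDE and regret]
An allocation $x$ is an \emph{$\eps$-LDE} if there are a price matrix $P$ and vectors $0\le\omega'_i\le\omega_i$ and $0\le x'_i\le x_i$ such that
\[
\frac1n\sum_i\big(|\omega_i-\omega'_i|+|x_i-x'_i|\big)\le\eps
\]
and no agent $i$ has $y\in C_i(P,\omega'_i,x'_i)$ with $y\succ_ix_i$.
We say that $\omega_i-\omega'_i$ and $x_i-x'_i$ are \emph{discarded}.
The \emph{regret} of agent $i$ at $P$ is $\sup\{u_i(y):y\in C_i(P,\omega_i,x_i)\}-u_i(x_i)\ge0$.
\end{definition}

The following lemma will let us prove lower bounds for one currency and apply them to many.
Let $\kappa(j)$ be the row of the first non-zero entry of column $j$, with $\kappa(j)=\infty$ for a zero column.

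\begin{lemma}\label{lem:leading}
Let $P$ be a price matrix.
\begin{enumerate}
\item The vectors $\omega_i$ and $x_i$ and all bundles in $C_i(P,\omega_i,x_i)$ contain only goods with $\kappa(j)\ge k_i$.
\item Let $p_j(\delta)\coloneqq\delta^{\kappa(j)}p^{(\kappa(j))}_j$, or $0$ if $\kappa(j)=\infty$. Suppose that along a sequence $\delta\to0$, bundles $y^\delta\ge0$ satisfy $p(\delta)\cdot y^\delta\le p(\delta)\cdot\omega_i$ and converge to $y\in X_i$. Then $y\in C_i(P,\omega_i,x_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y\ge0$ and $k<\infty$ is the least value of $\kappa$ on its support, then $p^{(k)}\cdot y>0$.
This gives (1).
For (2), divide the inequality by $\delta^{k_i}$.
By (1), the right side tends to $p^{(k_i)}\cdot\omega_i$.
All terms on the left are non-negative, so $y_j=0$ whenever $\kappa(j)<k_i$, and $p^{(k_i)}\cdot y\le p^{(k_i)}\cdot\omega_i$.
\end{proof}

\section{Core Convergence}

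\subsection{Every rejective core allocation is nearly an LDE}

Our starting point is a version of Anderson's theorem with $m$ currencies.
Every good has price $1$ in some currency, so the statement has content for poor agents as well as rich ones.

\begin{theorem}\label{thm:ascending}
Let $x$ be in the rejective core.
After relabeling the goods, there are vectors $p^{(1)}\le\dots\le p^{(m)}$ in $[0,1]^m$ with $p^{(k)}_j=1$ for $j\le k$, and numbers $g_i\ge0$ with $\sum_ig_i\le4m$, such that
\[
p^{(k)}\cdot y\ \ge\ \max\{p^{(k)}\cdot\omega_i,\,p^{(k)}\cdot x_i\}-g_i
\]
for all agents $i$, all $k$, and all $y\succ_ix_i$ supported on $\{k,\dots,m\}$.
\end{theorem}

The proof, in Section~\ref{sec:ascending}, runs an auction.
We raise prices in the direction of a separating hyperplane until some price reaches $1$, remove that good, and repeat.
The errors add up in proportion to the total price increase, which is $m$.

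\begin{theorem}\label{thm:upper}
In every economy with $n>m$, every rejective core allocation is an $\eps$-LDE with simple prices, where
\[
\eps=\frac{34\ln(2m)}{\ln(n/m)}.
\]
\end{theorem}

Every rejective core allocation is also a $2$-LDE, since we may price all goods at $1$ and discard everything.
The bound is therefore $O(\log m/\log n)$ for all $n,m\ge2$.

We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper}.
We draw a threshold for each round of the auction and assign each good to the first round in which its price exceeds the threshold.
Goods below the threshold become free in that currency.
An agent compensates for this, and for her error $g_i$, by discarding goods worth twice the threshold.
The logarithms of the thresholds are memoryless, so this is usually a small part of what she holds.

\subsection{The logarithmic rate is tight}

\begin{theorem}\label{thm:lower}
There is $c>0$ such that the following holds for all large $n$ and $(\log_2n)^2\le m\le n$.
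There is a Lipschitz economy with $n$ agents, at most $m$ goods and monotone, concave, piecewise-linear utilities, which has a rejective core allocation $x$ such that:
\begin{enumerate}
\item At every non-negative price vector, at least $cn\log m/\log n$ agents can raise their utility from $2^{-9}$ to at least $2^{-8}$ while spending at most half the value of their endowments.
\item $x$ is not an $\eps$-LDE for any $\eps<\frac{c}{16}\log m/\log n$.
\end{enumerate}
\end{theorem}

The construction, in Section~\ref{sec:lower}, is modeled on an auction in which prices double at $D\approx\log m$ different speeds.
A coalition of at most $n$ agents cannot exploit price ratios much larger than $n$, which leaves a window of $L\approx\log n$ doublings.
We show that any price system must share this window among the $D$ speeds.
A typical speed receives only $L/D$ doublings, so about a $D/L$ fraction of its goods are mispriced.

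The lower bound is not caused by the rejective core or by degenerate preferences.

\begin{theorem}\label{thm:classical}
For $c$, $n$ and $m$ as in Theorem~\ref{thm:lower}, there is an economy with at most $n$ agents and at most $m$ goods in which consumption sets are the whole non-negative orthant, endowments are strictly positive with mass at most $1$, and utilities are smooth, strictly increasing, strictly concave and $1$-Lipschitz, with the following property.
It has an allocation in the ordinary core such that, at every non-negative price vector, at least $cn\log m/\log n$ agents can gain at least $2^{-10}$ by spending at most two thirds of the value of their endowments on a bundle of mass at most $1$.
\end{theorem}

\subsection{Exact budgets require exponentially many agents}

\begin{theorem}\label{thm:exact}\leavevmode
\begin{enumerate}
\item In every Lipschitz economy, every rejective core allocation has a price vector at which the average regret is at most $28\,n^{-1/(m-1)}$.
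\item For all $n\ge3m$, there is a matching market with utilities in $\{0,1\}$ and a rejective core allocation whose average regret is at least $\frac1{48}\,n^{-1/(m-1)}$ at every price matrix.
\end{enumerate}
\end{theorem}

In particular, the regret vanishes uniformly if and only if $m=o(\log n)$.
The proof is in Section~\ref{sec:exact}.
To keep the regret below $\eps$, one may need each good to be about $1/\eps$ times as expensive as the next.
An endowment of $\eps/n$ units of the first good is too small to matter to any coalition, yet it then buys about $\eps^{2-m}/n$ units of the last good.
Equating this with $\eps$ gives the rate.

\section{Convex Preferences}

Let $RC(N)$ be the set of allocations whose $N$-fold copy lies in the rejective core of the $N$-fold replica economy.
Let $LDE_+$ be the set of allocations of LDEs with the strong cheapest bundle property.
Both of the following theorems are proved in Section~\ref{sec:convex}.

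\begin{theorem}\label{thm:equivalence}
$LDE_+=\bigcap_{N\ge1}RC(N)$ in every convex economy.
\end{theorem}

\begin{theorem}\label{thm:nonexistence}
No LDE of the economy in Table~\ref{tab:example} is Pareto optimal.
Hence $LDE_+=\bigcap_{N\ge1}RC(N)=\varnothing$ in this economy.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{c|l|ccc}
 & Utility & $\omega_A$ & $\omega_B$ & $\omega_C$\\\hline
1 & $\min\{y_A,y_C\}$ & 1 & 0 & 0\\
2 & $\sqrt{y_Ay_B}$ & 0 & 2 & 0\\
3 & $y_C+4y_B/(1+y_B)$ & 0 & 0 & 2
\end{tabular}
\caption{A concave economy with no efficient LDE. Units are chosen so that $X_i=\{y\ge0:|y|\le6\}$.}
\label{tab:example}
\end{table}

In every LDE of this economy, $A$ is infinitely more valuable than $B$ and $C$, so agent 2 receives none of it and has no use for $B$.
If her $B$ goes to agent 3, its price falls so far that agent 3 is underpaid for the unit of $C$ that she supplies.

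\section{Discussion}

Multidimensional prices describe the rejective core of every large economy with bounded bundles and few goods, whatever the preferences.
Here ``few'' means $n^{o(1)}$ if a vanishing amount of goods per agent may be ignored, and $o(\log n)$ if none may be.
Our upper bounds use only coalitions in which every member strictly improves.
The same proofs apply to the weak core if incomes are computed from endowments alone.

Two questions remain open.
The first is whether Main Result~\ref{main:log} is tight for matching markets, as Main Result~\ref{main:exact} is.
The utilities in Theorem~\ref{thm:lower} have complementarities.
For linear utilities we only prove a lower bound of $\Omega(1/\log n)$, using $O(\log n)$ goods (Proposition~\ref{prop:cycle}).
For that many goods, this is within a factor $O(\log\log n)$ of Theorem~\ref{thm:upper}, but it leaves open whether matching markets converge with polynomially many goods.
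The second question is the best $\eps$ in Theorem~\ref{thm:upper} when $m$ is much smaller than $\log^2n$.

\section{Proof of Theorem~\ref{thm:ascending}}\label{sec:ascending}

Fix a rejective core allocation $x$.
For $S\subseteq[m]$ and $q\in\RR^m_+$ supported on $S$, define
\[
G_i(q,S)\coloneqq\sup\Big(\{0\}\cup\{q\cdot(e-y):e\in\{\omega_i,x_i\},\ y\succ_ix_i,\ \operatorname{supp}y\subseteq S\}\Big),
\]
and let $G(q,S)\coloneqq\sum_iG_i(q,S)$.
These functions are positively homogeneous and subadditive in $q$.

\begin{lemma}\label{lem:separation}
For all $S\subseteq[m]$ and $h\in S$, there is a non-zero $q\ge0$ supported on $S$ with $G(q,S)\le4\sum_{j\ne h}q_j$.
\end{lemma}

\begin{proof}
Let $Z_i\subseteq\RR^S$ consist of $0$ and the restrictions to $S$ of the vectors $e-y$ in the definition of $G_i$.
Each element of $Z_i$ has mass at most $2$.
We claim that $Z\coloneqq\sum_i\operatorname{conv}Z_i$ is disjoint from
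\[
V\coloneqq\{w\in\RR^S:w_h>0,\ w_j>4\ \ \forall\,j\ne h\}.
\]
Suppose that $w=\sum_i\sum_{z\in Z_i}\lambda_{iz}z\in V$, where each $\lambda_i$ is a finitely supported probability vector.
We round the weights as in \cite{BeckF1981}.
Call a weight \emph{floating} if it lies in $(0,1)$, and call a good $j$ \emph{heavy} if the sum of $|z_j|$ over the floating weights $\lambda_{iz}$ exceeds $4$.

Suppose that $F>0$ weights float.
An agent with a floating weight has at least two, so there are at most $F/2$ such agents.
There are fewer than $F/2$ heavy goods.
Hence some non-zero change to the floating weights preserves every sum $\sum_z\lambda_{iz}$ and every heavy coordinate of $w$.
Choose its sign so that $w_h$ does not decrease, and move in this direction until a floating weight reaches $0$ or $1$.
Repeat until no weight floats.

A coordinate of $w$ is unchanged while it is heavy, and changes by at most $4$ in total afterwards.
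We thus obtain $z_i\in Z_i$ whose sum is strictly positive on $S$.
The agents with $z_i\ne0$ form a non-empty coalition, each member bringing $\omega_i$ or $x_i$ and consuming a strictly preferred bundle supported on $S$.
This coalition rejects $x$, which proves the claim.

Both $Z$ and $V$ are convex, so there is $q\ne0$ with $\sup_Zq\cdot z\le\inf_Vq\cdot w$.
The infimum is finite, so $q\ge0$.
The left side equals $G(q,S)$ and the right side equals $4\sum_{j\ne h}q_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ascending}]
Start with $p^{(0)}=0$ and all goods unlabeled.
In round $k=1,\dots,m$, let $S_k$ be the set of unlabeled goods.
By Lemma~\ref{lem:separation}, there is a non-zero $q\ge0$ supported on $S_k$ with $G(q,S_k)\le4|q|$.
Let $q^{(k)}$ be its largest non-negative multiple such that $p^{(k)}\coloneqq p^{(k-1)}+q^{(k)}$ lies in $[0,1]^m$.
Some good in $S_k$ now has price $1$, and we give it the label $k$.

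Let $g_i\coloneqq\sum_kG_i(q^{(k)},S_k)$, so that $\sum_ig_i\le4|p^{(m)}|=4m$.
If $y\succ_ix_i$ is supported on $S_k=\{k,\dots,m\}$, then it is supported on $S_\ell$ for all $\ell\le k$.
For $e\in\{\omega_i,x_i\}$, it follows that $p^{(k)}\cdot(e-y)=\sum_{\ell\le k}q^{(\ell)}\cdot(e-y)\le g_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Take $p^{(k)}$ and $g_i$ from Theorem~\ref{thm:ascending}, and let
\[
s\coloneqq\sqrt{m/n},\qquad\gamma\coloneqq\frac{\ln(2m)}{\ln(1/s)}.
\]
The claimed error is $17\gamma$, so we may assume that $\gamma\le1$.
Draw independent thresholds $\theta_1,\dots,\theta_m\in(0,1)$ with $\Pr[\theta_k\le t]=t^\gamma$.
Let $R_1\coloneqq[m]$ and $R_{k+1}\coloneqq\{j\in R_k:p^{(k)}_j\le\theta_k\}$.
Since $p^{(k)}_k=1$, we have $R_k\subseteq\{k,\dots,m\}$ and $R_{m+1}=\varnothing$.
Define a price matrix $\hat P$ by
\[
\hat p^{(k)}_j\coloneqq\begin{cases}(p^{(k)}_j-\theta_k)^+&j\in R_k,\\0&j\notin R_k.\end{cases}
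\]
Each good has a positive price in exactly one currency, and $R_k$ is the set of goods with price zero in all currencies before $k$.

For $e\in\Delta^m_-$, say that $e$ \emph{stops} at the first $k$ with $\hat p^{(k)}\cdot e>2\theta_k$.
If $e$ stops at $k$, let $e'$ be the restriction of $e$ to $R_k$, multiplied by $1-2\theta_k/(\hat p^{(k)}\cdot e)$.
If $e$ never stops, let $e'\coloneqq0$.

\begin{lemma}\label{lem:loss}
$\mathbb{E}|e-e'|\le3\gamma$ for every $e\in\Delta^m_-$.
\end{lemma}

\begin{proof}
We charge the discarded mass to rounds.
A round $k$ before $e$ stops is charged the mass of $e$ on $R_k\setminus R_{k+1}$.
The round in which $e$ stops is charged $2\theta_k/(\hat p^{(k)}\cdot e)$.
The charges sum to at least $|e-e'|$.

Condition on $\theta_1,\dots,\theta_{k-1}$, and suppose that $e$ has not stopped before round $k$.
Let
\[
v(\theta)\coloneqq\sum_{j\in R_k}e_j\,(p^{(k)}_j-\theta)^+,
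\]
and let $\theta_*$ be the unique solution of $v(\theta)=2\theta$.
Then $e$ stops at $k$ exactly when $\theta_k<\theta_*$, which has probability $\theta_*^\gamma$.
If $\theta_*=0$, the round is charged nothing.
Otherwise, the charge at $\theta_k=\theta$ is at most $\theta/\theta_*$ for $\theta<\theta_*$, and it equals $-v'(\theta)$ for almost every $\theta>\theta_*$.
Since $\gamma\le1$ and $v(1)=0$, the expected charge is at most
\[
\int_0^{\theta_*}\frac{\theta}{\theta_*}\,\gamma\theta^{\gamma-1}\,d\theta+\int_{\theta_*}^1(-v'(\theta))\,\gamma\theta^{\gamma-1}\,d\theta
\ \le\ \gamma\theta_*^\gamma+\gamma\theta_*^{\gamma-1}v(\theta_*)\ =\ 3\gamma\theta_*^\gamma.
\]
Thus the expected charge of round $k$ is at most $3\gamma\Pr[e\text{ stops at }k]$.
These probabilities sum to at most $1$.
\end{proof}

Apply the map $e\mapsto e'$ to every $\omega_i$ and $x_i$.
The expected total discarded mass is at most $6\gamma n$.
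All thresholds exceed $s$ with probability at least $1-ms^\gamma=1/2$.
We may therefore fix thresholds that all exceed $s$ and discard at most $12\gamma n$ in total.

At most $4m/s=4sn$ agents have $g_i>s$.
For these agents, reset $\omega'_i=x'_i=0$.
Since $s\ln(1/s)<3/8$, we have $8s\le3\gamma/\ln(2m)\le5\gamma$.
The total discarded mass is thus at most $(12\gamma+8s)n\le17\gamma n$.

It remains to show that no $y\in C_i(\hat P,\omega'_i,x'_i)$ satisfies $y\succ_ix_i$.
If $\omega'_i=x'_i=0$, then $y=0$, which is not strictly preferred.
Otherwise $g_i\le s$.
Let $k$ be the first currency in which agent $i$ has positive income after discarding, and choose $e\in\{\omega_i,x_i\}$ such that $e'$ attains this income.
Then $e$ stops at $k$, the bundle $y$ is supported on $R_k\subseteq\{k,\dots,m\}$, and $\hat p^{(k)}\cdot y\le\hat p^{(k)}\cdot e'=\hat p^{(k)}\cdot e-2\theta_k$.
Since $|y|\le1$ and $\hat p^{(k)}\le p^{(k)}$,
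\[
p^{(k)}\cdot y\ \le\ \hat p^{(k)}\cdot y+\theta_k\ \le\ p^{(k)}\cdot e-\theta_k\ <\ p^{(k)}\cdot e-g_i.
\]
By Theorem~\ref{thm:ascending}, $y$ is not strictly preferred to $x_i$.
\qed

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:classical}}\label{sec:lower}

\subsection{Goods and menus}

Let
\[
L\coloneqq\lceil\log_2n\rceil+2,\qquad D\coloneqq\lfloor\tfrac14\log_2m\rfloor,\qquad s_k\coloneqq2^{k+4},\qquad T\coloneqq Ls_D,\qquad\beta\coloneqq2^{-9}.
\]
For large $n$, we have $L\ge8$, $1\le D\le L$, $3T\le m$ and $20DT\le n$.
There are two kinds of \emph{basic goods}.
Each basic good $j$ has a \emph{deadline} $\tau(j)$ and a \emph{weight}.
Time is only a device for describing the economy.
\begin{itemize}
\item For $t\in[T]$, the \emph{clock} $c_t$ has deadline $t$ and weight $D$.
\item For each \emph{scale} $k\in[D]$ and each integer $a$ with $-L\le a\le T/s_k+7$, the \emph{ramp} $r=(k,a)$ has weight $s_k$.
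Its \emph{height} at time $t$ is $h_r(t)\coloneqq t/s_k-a$.
Its deadline is $(a+L)s_k$, the time at which its height reaches $L$.
\end{itemize}
Scale $k$ has at most $3T/s_k$ ramps.
There are thus fewer than $3T/16$ ramps in all, and the total weight of the basic goods is at most $4DT$.

Each basic good has a finite \emph{menu} of bundles.
Below, $j$ ranges over basic goods.
The menu of the clock $c_t$ consists of the bundles $\beta\one_j$ with $\tau(j)<t$.
The menu of the ramp $r=(k,a)$ consists of
\begin{enumerate}
\item[(i)] $\frac12\one_{(k,a+1)}$, if this ramp exists;
\item[(ii)] $\beta\one_j$ for each $j$ with $h_r(\tau(j))\le0$;
\item[(iii)] $\beta(\one_j+\one_{r'})$ for each $j$ and each ramp $r'$ of scale greater than $k$ with $h_{r'}(\tau(j))\ge h_r(\tau(j))+7$.
\end{enumerate}
In (iii), note that $h_{r'}-h_r$ decreases with time.
We write $B_j$ for the menu of $j$.

In our economy, a trader of good $j$ will own $\frac18\one_j$ and will be exactly as well off with any bundle in $B_j$ as with her allocation.
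The first lemma says that no group of at most $n$ traders can supply itself.

\begin{lemma}\label{lem:nogroup}
Let $\nu_j\ge0$ be integers with $0<\sum_j\nu_j\le n$.
There are no numbers $\lambda_{jb}\ge0$ such that
\[
\sum_{b\in B_j}\lambda_{jb}\ge\nu_j\quad\forall\,j\qquad\text{and}\qquad\sum_j\sum_{b\in B_j}\lambda_{jb}\,b\le\frac18\sum_j\nu_j\one_j.
\]
\end{lemma}

\begin{proof}
Suppose otherwise, and let $t$ be the earliest deadline of a good with $\nu_j>0$.
A bundle with $\lambda_{jb}>0$ contains only goods that are supplied, and their deadlines are at least $t$.
The menu of a clock uses only earlier goods, so $t$ is attained by a ramp.
Put $\pi_r\coloneqq2^{h_r(t)}$ for each ramp $r$, and $\pi_j\coloneqq0$ for each clock $j$.
Then $\sum_j\nu_j\pi_j\ge2^L>2n$.

We claim that $\pi\cdot b\ge(\pi_j-1)/4$ whenever $\lambda_{jb}>0$.
This is trivial if $j$ is a clock, so let $j=r$ be a ramp.
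In case (i), $\pi\cdot b=\pi_r/4$.
In cases (ii) and (iii), the defining inequality holds at a time no earlier than $t$, and hence also at $t$.
This gives $\pi_r\le1$ in case (ii), and $\pi\cdot b\ge2^7\beta\pi_r=\pi_r/4$ in case (iii).

Since also $\pi\cdot b\ge0$, valuing the supply constraint at $\pi$ gives $\frac14\sum_j\nu_j(\pi_j-1)\le\frac18\sum_j\nu_j\pi_j$.
Hence $\sum_j\nu_j\pi_j\le2\sum_j\nu_j\le2n$, a contradiction.
\end{proof}

Call a basic good $j$ \emph{overpriced} at a price vector $p$ if $p_j\ge32\,p\cdot b$ for some $b\in B_j$.

\begin{lemma}\label{lem:overpriced}
At every $p\ge0$, the overpriced goods have total weight at least $D^2T/(192L)$.
\end{lemma}

\begin{proof}
Being overpriced is a closed condition on $p$, so we may assume that all prices are positive.
We may also assume that at most $T/2$ clocks are overpriced, since otherwise their weight exceeds $DT/2$.

\emph{Step 1: regular times.}
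For $t\in\{0,\dots,T\}$, let $\Phi(t)$ be the least price of a basic good with deadline at most $t$.
This is well defined because the ramps $(k,-L)$ have deadline $0$, and it is non-increasing in $t$.
Call a ramp \emph{cheap at $t$} if its price is below $\Phi(t)$.
A ramp that is cheap at $t$ is cheap at all earlier times.
Its deadline is after $t$, so its height at $t$ is below $L$.

If $c_{t+1}$ is not overpriced, then $\Phi(t+1)\le p_{c_{t+1}}<32\beta\Phi(t)=\Phi(t)/16$.
There are at least $T/2$ such times $t$, and their intervals $[\Phi(t)/16,\Phi(t))$ are pairwise disjoint.
Call such a time \emph{regular} if its interval contains the price of no ramp.
At least $T/2-3T/16\ge T/4$ times are regular.
At a regular time, every cheap ramp has price below $\Phi(t)/16$, so menu item (i) gives
\begin{equation}\label{eq:shift}
(k,a+1)\text{ is cheap and }(k,a)\text{ is not overpriced}\ \Longrightarrow\ (k,a)\text{ is cheap}.
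\end{equation}

\emph{Step 2: the scales share a range of $L$ heights.}
Let $H_k(t)$ be the maximum of $0$ and the heights at $t$ of all ramps of scale at least $k$ that are cheap at $t$.
Then $L\ge H_1(t)\ge\dots\ge H_{D+1}(t)=0$.
Define
\[
z_k(t)\coloneqq\lceil t/s_k-H_{k+1}(t)\rceil+7.
\]
The ramp $r=(k,z_k(t))$ exists and satisfies $H_{k+1}(t)-8<h_r(t)\le H_{k+1}(t)-7$.

If $r$ is not overpriced, then it is cheap at $t$.
To see this, let $j$ attain $\Phi(t)$, so that $\tau(j)\le t$.
If $H_{k+1}(t)=0$, then $\beta\one_j\in B_r$ by (ii).
Otherwise $H_{k+1}(t)$ is the height of a cheap ramp $r'$ of larger scale, and $\beta(\one_j+\one_{r'})\in B_r$ by (iii).
In both cases $p_r<64\beta\Phi(t)<\Phi(t)$.

Let $\ell\coloneqq\lceil2L/D\rceil+8$.
Call the pair $(t,k)$ \emph{obstructed} if some ramp $(k,a)$ with $z_k(t)-\ell\le a\le z_k(t)$ is overpriced.
Suppose that $t$ is regular and $(t,k)$ is not obstructed.
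By the previous paragraph and \eqref{eq:shift}, all ramps in this range are cheap.
The ramp $(k,-L)$ is never cheap, so $z_k(t)-\ell>-L$, and the ramp $(k,z_k(t)-\ell)$ exists and is cheap.
Therefore
\[
H_k(t)\ \ge\ H_{k+1}(t)-8+\ell\ \ge\ H_{k+1}(t)+2L/D.
\]
For a given $t$, this can happen for at most $D/2$ scales.
It follows that at least $(T/4)(D/2)=DT/8$ pairs are obstructed.

\emph{Step 3: one ramp obstructs few pairs.}
Let $t<t'$.
A ramp that is cheap at $t'$ is cheap at $t$, and heights at scales above $k$ grow at rate at most $1/(2s_k)$.
Hence $H_{k+1}(t')\le H_{k+1}(t)+(t'-t)/(2s_k)$.
The quantity $t/s_k-H_{k+1}(t)$ thus grows at rate at least $1/(2s_k)$, so $z_k$ takes each value at most $2s_k$ times.
An overpriced ramp of scale $k$ has weight $s_k$ and obstructs at most $2s_k(\ell+1)$ pairs.
The overpriced ramps therefore have total weight at least $DT/(16(\ell+1))$.
Finally, $\ell+1\le2L/D+10\le12L/D$.
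\end{proof}

\subsection{The economies}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For each basic good $j$, add a new good $j^*$, its \emph{token}.
Let $F\coloneqq\lfloor n/(20DT)\rfloor$.
A basic good $j$ of weight $w$ has $Fw$ \emph{traders}, each with endowment $\frac18\one_j$ and utility
\[
u(y)\coloneqq y_{j^*}+\beta\max\Big\{\sum_{b\in B_j}\lambda_b:\lambda\ge0,\ \sum_{b\in B_j}\lambda_bb\le y\Big\}.
\]
This function is monotone, concave and piecewise linear.
It is $1$-Lipschitz because every non-zero entry of a menu bundle is at least $\beta$.
Each trader of $j$ has a \emph{partner} with endowment $\beta\one_{j^*}$ and utility $y_j$.
There are $N\le n/5$ traders and at most $3T-2$ goods.
The remaining agents own nothing and have utility zero.
The allocation $x$ swaps the endowments of each trader and her partner, so every trader has utility $\beta$.

Suppose that a coalition $C_1\sqcup C_2$ rejects $x$.
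Let $\nu_j$ be the number of traders of $j$ in $C_1$ minus the number of partners of traders of $j$ in $C_1$.
Each such partner in the coalition must consume at least $1/8$ of good $j$.
This leaves at most $\nu_j/8$ units of $j$ for the traders, and in particular $\nu_j\ge0$.
The coalition's supply of $j^*$ is $\beta\nu_j$ short of $\beta$ for each of its traders of $j$.
These traders must therefore use menu coefficients $\lambda_b$ that sum to at least $\nu_j$.
By Lemma~\ref{lem:nogroup}, $\nu=0$.
But then the partners consume exactly their $1/8$, the traders consume no basic goods, and nobody strictly improves.
So $x$ is in the rejective core.

If $j$ is overpriced because of the bundle $b$, then $p\cdot2b\le p_j/16$.
A trader of $j$ can then buy $2b\in\Delta^m_-$ with half her endowment and obtain utility at least $2\beta$.
Since $FDT\ge n/40$, Lemma~\ref{lem:overpriced} gives at least $nD/(7680L)$ such traders.
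This proves (1).

For (2), let $P$, $\omega'$ and $x'$ witness that $x$ is an $\eps$-LDE.
Take $p(\delta)$ from Lemma~\ref{lem:leading}, and a sequence $\delta\to0$ along which the overpriced goods and their witnesses $b$ do not change.
If a trader $i$ of such a good has $\omega'_i\ge\omega_i/2$, then $2b\in C_i(P,\omega'_i,x'_i)$ by that lemma, which is impossible.
Each of these traders therefore discards more than $1/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Keep the $N$ traders and $N$ partners, with the same utility formulas on the whole orthant, and add two goods, gold and silver.
Add $N$ agents of type I, whose utility is their amount of gold.
Each owns $1/2$ unit of silver and takes over the token endowment of one partner.
Add $N+1$ agents of type II, whose utility is their amount of silver.
Each owns $\frac{N}{2(N+1)}$ units of gold.
Finally, give every trader and partner $\mu\coloneqq\frac1{5N(N+1)}$ units of gold.
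There are $4N+1\le n$ agents and at most $3T\le m$ goods.
Extend $x$ by dividing all gold equally within type I and all silver equally within type II.

We claim that no non-empty proper coalition can give every member her utility under $x$ from its own endowments.
Suppose that a coalition can, and that it has $a$ agents of type I, $a'$ of type II, and $a''$ others.
The constraints for silver and gold are
\[
\frac{a'N}{2(N+1)}\le\frac a2,\qquad a\Big(\frac12+2\mu\Big)\le\frac{a'N}{2(N+1)}+a''\mu.
\]
They give $0\le a(N+1)-a'N\le4N(N+1)\mu<1$, so $(a,a')$ is $(N,N+1)$ or $(0,0)$.
In the first case $a''=2N$, and the coalition contains everyone.
In the second case the coalition has no tokens.
It then has no traders by Lemma~\ref{lem:nogroup}, and hence no partners.
This proves the claim.
Note also that an allocation weakly dominating $x$ gives all basic goods to the partners, so it gives every trader utility exactly $\beta$.

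For $\eta>0$, let $\omega^\eta_i$ be $(1-\eta)\omega_i$ plus $\eta$ times the average endowment.
Let $u^\eta_i$ be smooth, strictly increasing, strictly concave, $1$-Lipschitz and within $\eta$ of $u_i$ on bundles of mass at most $n$.
(Average $u_i(y+\xi)$ over a smooth density of small $\xi\ge0$, and mix in a small multiple of $\sum_j\ln(1+y_j)$.)
Let $x^\eta$ be a Pareto optimal allocation for $u^\eta$ that weakly dominates $x$ under $u^\eta$.

The grand coalition cannot block $x^\eta$.
If a proper coalition blocked $x^\eta$ along a sequence $\eta\to0$, a limit of its bundles would contradict the claim.
So $x^\eta$ is in the core for small $\eta$.
Every limit point of $x^\eta$ weakly dominates $x$, so the utility of each trader tends to $\beta$.
For small $\eta$, every trader therefore gains at least $\beta/2$ from each bundle $2b$ with $b$ in her menu.
Since $\frac23\omega^\eta_i\ge\frac12\omega_i$ for $\eta\le1/4$, Lemma~\ref{lem:overpriced} completes the proof as before.
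\end{proof}

A simpler system of menus gives the bound mentioned in the discussion.

\begin{proposition}\label{prop:cycle}
For large $n$, there is a matching market with $O(\log n)$ goods and a rejective core allocation that is an $\eps$-LDE only if $\eps=\Omega(1/\log n)$.
\end{proposition}

\begin{proof}
Arrange basic goods $1,\dots,2L$ on a cycle.
Let $B_j=\{\frac12\one_{j+1}\}$ for $j\le L$ and $B_j=\{\beta\one_{j+1}\}$ for $j>L$.
Lemma~\ref{lem:nogroup} holds for these menus: a solution would have all $\nu_j$ positive and $\nu_{j+1}\ge4\nu_j$ for $j\le L$, so $\nu_{L+1}\ge4^L>n$.
Some good is overpriced at every $p$, since otherwise $p_j<16p_{j+1}$ for $j\le L$ and $p_j<p_{j+1}/16$ for $j>L$, which gives $p_1<p_1$.
Now repeat the proof of Theorem~\ref{thm:lower} with $\lfloor n/(4L)\rfloor$ traders for each good.
All utilities are linear.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

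\begin{proof}[Proof of the upper bound]
Let $\eps\coloneqq(m/n)^{1/(m-1)}\le2n^{-1/(m-1)}$.
We find prices with average regret at most $14\eps$.
Since $u_i(x_i)\ge u_i(0)$, regrets never exceed $1$, so we may assume that $\eps\le1/2$.

By Lemma~\ref{lem:separation}, there is $q\ge0$ with largest entry $q_h=1$ and $G(q,[m])\le4m$.
Give good $h$ the label $1$.
Apply the lemma again with $S=[m]$ and this $h$ to obtain $q'$.
\begin{itemize}
\item If $q'$ is supported on $h$, then $G(\one_h,[m])=0$.
Set $q^{(1)}\coloneqq\one_h$ and $k_0\coloneqq1$.
\item Otherwise, scale $q'$ so that its largest entry outside $h$ is $1$, and give that good the label $2$.
Set $q^{(1)}\coloneqq\eps(q+q')$, $q^{(2)}\coloneqq0$ and $k_0\coloneqq2$.
Then $G(q^{(1)},[m])\le8m\eps$.
\end{itemize}
For $k=k_0+1,\dots,m$, apply the lemma to the unlabeled goods.
Scale the result to a vector $q^{(k)}$ with largest entry $\eps^{k-1}$, and give a good attaining this entry the label $k$.
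Let $p\coloneqq\sum_kq^{(k)}$ and $\Gamma_i\coloneqq\sum_kG_i(q^{(k)},\{k,\dots,m\})$.
In both cases $\sum_i\Gamma_i\le12m\eps$, and $p_j\ge\eps^{k-1}$ whenever $k\ge k_0$ and $j\le k$.

Suppose that $p\cdot y\le p\cdot e$ for some $e\in\{\omega_i,x_i\}$ and that $u_i(y)-u_i(x_i)>r>0$.
Then $|y|>r$.
Remove mass $r$ from $y$, taking goods in increasing order of label.
The remaining bundle $y'$ satisfies $y'\succ_ix_i$.
Let $k$ be the larger of $k_0$ and the least label in the support of $y'$.
The removed goods have labels at most $k$, so $p\cdot(y-y')\ge r\eps^{k-1}$.
Moreover, $y'$ is supported on $\{\ell,\dots,m\}$ for every $\ell\le k$ with $q^{(\ell)}\ne0$.
Therefore
\[
r\eps^{k-1}\ \le\ p\cdot(e-y')\ \le\ \sum_{\ell\le k}q^{(\ell)}\cdot(e-y')+\sum_{\ell>k}q^{(\ell)}\cdot e\ \le\ \Gamma_i+2\eps^k.
\]
The regret of agent $i$ is thus at most $2\eps+\eps^{1-m}\Gamma_i$.
The average is at most $2\eps+12m\eps^{2-m}/n=14\eps$.
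\end{proof}

\begin{proof}[Proof of the lower bound]
Let $N$ be the largest multiple of $m-1$ with $3N\le n$, so that $N\ge n/6$.
Let $\eta\coloneqq\frac18N^{-1/(m-1)}$.
An agent has utility $1$ for the goods she likes and $0$ for the others.
The market and the allocation are as follows, where $k$ ranges over $1,\dots,m-1$.
\begin{center}
\begin{tabular}{l|cccc}
 & Number & Likes & Endowment & Allocation\\\hline
Traders of type $k$ & $N/(m-1)$ & $1,\dots,k$ & $\one_{k+1}$ & $\eta\one_k$\\
Partners of type $k$ & $N/(m-1)$ & $k+1$ & $\eta\one_k$ & $\one_{k+1}$\\
Smallholders & $N$ & all goods & $(\eta/N)\one_1$ & $(\eta/N)\one_1$
\end{tabular}
\end{center}
The remaining agents own nothing and like nothing.

Suppose that a coalition rejects this allocation.
Partners are satiated, so they are not in $C_1$.
If $C_1$ contains no trader, then every member brings a bundle whose mass equals her current utility.
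Total utility cannot exceed total mass, so nobody strictly improves.
Otherwise, let $k$ be the least type of a trader in $C_1$, and consider the goods $1,\dots,k$.
The traders in $C_1$ bring none of them.
A trader or partner in $C_2$ who brings some of them likes only such goods, and must get back at least the mass she brings.
The smallholders bring at most $\eta$ in total.
But a trader of type $k$ in $C_1$ needs more than $\eta$.
So the allocation is in the rejective core.

We show that at every price vector $p\ge0$, either the traders or the smallholders can gain $N\eta$ in total by spending their endowments.
If some price is zero, each smallholder can reach utility $1$.
Otherwise, let $\mu_k\coloneqq\min_{j\le k}p_j$ and $\rho\coloneqq(\mu_m/\mu_1)^{1/(m-1)}$.
A trader of type $k$ can reach utility $\min\{1,p_{k+1}/\mu_k\}=\mu_{k+1}/\mu_k$.
By the inequality of arithmetic and geometric means, the traders can reach average utility at least $\rho$, which suffices if $\rho\ge2\eta$.
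If $\rho<2\eta$, then $\mu_1/\mu_m>4^{m-1}N$, and each smallholder can reach utility
\[
\min\Big\{1,\frac\eta N\cdot\frac{\mu_1}{\mu_m}\Big\}\ge4\eta.
\]

Given a price matrix, apply this to the vectors $p(\delta)$ of Lemma~\ref{lem:leading}.
Pass to a sequence $\delta\to0$ along which the same group gains and its bundles converge.
The limits lie in the lexicographic budget sets, so the average regret is at least $N\eta/n\ge\frac1{48}n^{-1/(m-1)}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:equivalence} and~\ref{thm:nonexistence}}\label{sec:convex}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
Fix an allocation $x$.
Call $y-e$ a \emph{strict trade} if $y\succ_ix_i$ and $e\in\{\omega_i,x_i\}$ for some $i$.
Call $y-x_i$ a \emph{weak trade} if $y\succeq_ix_i$.

Let $(x,P)$ be an LDE with the strong cheapest bundle property.
Then $Pz\ge_\lex0$ for every weak trade $z$.
If $y\in X_i$ and $Py\le_\lex Pe$ for some $e\in\{\omega_i,x_i\}$, then $y$ is in the budget set of agent $i$, because $Py\ge_\lex0$ and $Pe$ vanishes before row $k_i$.
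Hence $Pz>_\lex0$ for every strict trade $z$.
The net trade $z$ of a rejecting coalition in any replica would thus have $Pz>_\lex0$.
This is impossible, since $z\le0$ implies $Pz\le_\lex0$.

Conversely, let $x\in\bigcap_NRC(N)$, and let $K$ be the convex cone generated by $\RR^m_+$ and all weak and strict trades.
We claim that $-z\notin K$ for every strict trade $z$.
Otherwise, some finite sum of trades satisfies $\sum_s\lambda_s(y_s-e_s)\le0$, where all $\lambda_s>0$ and at least one trade is strict.
For large $M$, let $N_s\coloneqq\lceil M\lambda_s\rceil$ and $\rho_s\coloneqq M\lambda_s/N_s$.
For each $s$, take $N_s$ new replicas of the corresponding agent $i$, each bringing $e_s$.
If the trade is strict, give them $\rho_sy_s$, which is strictly preferred to $x_i$ for large $M$ by continuity.
Otherwise, give them $x_i+\rho_s(y_s-x_i)$, which is weakly preferred by quasi-concavity.
Their net trade is at most $M\lambda_s(y_s-e_s)$ in either case.
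Together these agents reject $x$ in a replica economy, which proves the claim.

We now use lexicographic separation \cite{HausnerW1952}.
If $K$ is not a subspace, then $0$ is not in its relative interior, so some $p^{(1)}$ is non-negative and not identically zero on $K$.
Replace $K$ by the lower-dimensional cone $\{z\in K:p^{(1)}\cdot z=0\}$, and repeat until a subspace remains.
This gives a matrix $P$ such that $Pz\ge_\lex0$ for all $z\in K$, with equality only if $-z\in K$.
(If $K$ is itself a subspace, take $P=0$.)

Since $\RR^m_+\subseteq K$, this is a price matrix, and the weak trades give the strong cheapest bundle property.
By the claim, $Pz>_\lex0$ for all strict trades.
Suppose that some $y\succ_ix_i$ is in the budget set of agent $i$, and let $e\in\{\omega_i,x_i\}$ attain $b_i^{(k_i)}$.
By Lemma~\ref{lem:leading}, $Py$ and $Pe$ vanish before row $k_i$.
If $b^{(k_i)}_i>0$, then for $\rho<1$ close to $1$, the strict trade $\rho y-e$ has $P(\rho y-e)<_\lex0$.
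Otherwise $Py=Pe=0$.
Both cases are contradictions, so $(x,P)$ is an LDE.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonexistence}]
Let $(x,P)$ be an LDE.
Every $x_i$ has mass at most $5$, and adding a little of every good raises every utility.
In particular $P\ne0$.
Let $p\ge0$ be its first non-zero row.
An agent with positive income at $p$ spends all of it, so $p\cdot x_i\ge p\cdot\omega_i$ for all $i$, and market clearing forces equality.
By concavity, an agent with positive income at $p$ maximizes her utility over all $y\ge0$ with $p\cdot y\le p\cdot\omega_i$.

Suppose that $p_B>0$.
Agent 2 has positive income, so $p_A>0$, and her Cobb--Douglas demand has $x_{2B}=1$ and $x_{2A}>0$.
Agent 1 has positive income and buys no $B$.
Hence $x_{3B}=1$, so agent 3 has positive income and $p_C>0$.
It follows that $x_{2C}=0$ and $x_{1C}=x_{1A}<1$, so $x_{3C}>1$.
The first-order condition of agent 3 gives $p_B/p_C=4/(1+1)^2=1$.
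Her bundle then costs more than her income $2p_C$, a contradiction.

Thus $p_B=0$.
Also $p_C=0$, since otherwise agent 3 would have positive income and would want more of the free good $B$.
So only $A$ has a positive price in $p$, which gives $x_{1A}=1$ and $x_{1C}\ge1$.
Agent 2 has no $A$, so her utility is zero whatever else she holds.
If $x$ is Pareto optimal, then agent 3 receives everything that the others cannot use, so $x_3=(0,2,1)$.
Her budget set is convex and contains both $x_3$ and $\omega_3=(0,0,2)$.
The derivative of her utility at $x_3$ in the direction $\omega_3-x_3=(0,-2,1)$ is $1-2\cdot\frac49>0$.
This contradicts the optimality of $x_3$.
The last statement follows from Theorem~\ref{thm:equivalence}, because rejective core allocations are Pareto optimal.
\end{proof}

\begin{thebibliography}{BLXZ26}

\bibitem[And78]{Anderson1978}
R.~M. Anderson. An elementary core equivalence theorem. \emph{Econometrica}, 46, 1978.

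\bibitem[And81]{Anderson1981}
R.~M. Anderson. Core theory with strongly convex preferences. \emph{Econometrica}, 49, 1981.

\bibitem[And92]{Anderson1992}
R.~M. Anderson. The core in perfectly competitive economies. In \emph{Handbook of Game Theory with Economic Applications}, volume~1. Elsevier, 1992.

\bibitem[Aum64]{Aumann1964}
R.~J. Aumann. Markets with a continuum of traders. \emph{Econometrica}, 32, 1964.

\bibitem[Bar96]{Bartal1996}
Y.~Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. In \emph{FOCS}, 1996.

\bibitem[BE20]{BarmanE2020}
S.~Barman and F.~Echenique. The Edgeworth conjecture with small coalitions and approximate equilibria in large economies. In \emph{EC}, 2020. arXiv:1905.05165.

\bibitem[Bew73]{Bewley1973}
T.~F. Bewley. Edgeworth's conjecture. \emph{Econometrica}, 41, 1973.

\bibitem[BF81]{BeckF1981}
J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Applied Mathematics}, 3, 1981.

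\bibitem[BLXZ26]{BLXZ2026}
M.~Braverman, J.~Liu, E.~Xue, and C.~Zhou. Stronger core results with multidimensional prices. arXiv:2603.17862, 2026.

\bibitem[Deb75]{Debreu1975}
G.~Debreu. The rate of convergence of the core of an economy. \emph{Journal of Mathematical Economics}, 2, 1975.

\bibitem[DS63]{DebreuS1963}
G.~Debreu and H.~Scarf. A limit theorem on the core of an economy. \emph{International Economic Review}, 4, 1963.

\bibitem[DS90]{DanilovS1990}
V.~I. Danilov and A.~I. Sotskov. A generalized economic equilibrium. \emph{Journal of Mathematical Economics}, 19, 1990.

\bibitem[Edg81]{Edgeworth1881}
F.~Y. Edgeworth. \emph{Mathematical Psychics}. Kegan Paul, 1881.

\bibitem[Flo01]{Florig2001}
M.~Florig. Hierarchic competitive equilibria. \emph{Journal of Mathematical Economics}, 35, 2001.

\bibitem[HW52]{HausnerW1952}
M.~Hausner and J.~G. Wendel. Ordered vector spaces. \emph{Proceedings of the American Mathematical Society}, 3, 1952.

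\bibitem[HZ79]{HyllandZ1979}
A.~Hylland and R.~Zeckhauser. The efficient allocation of individuals to positions. \emph{Journal of Political Economy}, 87, 1979.

\bibitem[KM06]{KonovalovM2006}
A.~Konovalov and V.~Marakulin. Equilibria without the survival assumption. \emph{Journal of Mathematical Economics}, 42, 2006.

\bibitem[Kon05]{Konovalov2005}
A.~Konovalov. The core of an economy with satiation. \emph{Economic Theory}, 25, 2005.

\bibitem[LS93]{LinialS1993}
N.~Linial and M.~Saks. Low diameter graph decompositions. \emph{Combinatorica}, 13, 1993.

\bibitem[MU17]{MurakamiU2017}
H.~Murakami and K.~Urai. Replica core limit theorem for economies with satiation. \emph{Economic Theory Bulletin}, 5, 2017.

\bibitem[Sha75]{Shapley1975}
L.~S. Shapley. An example of a slow-converging core. \emph{International Economic Review}, 16, 1975.

\end{thebibliography}

\end{document}
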